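\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Modl}{\text{--}\mathsf{Mod}}
\newcommand{\Qcoh}{\text{--}\mathsf{Qcoh}}
\newcommand{\Comodl}{\text{--}\mathsf{Comod}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hot}{\mathsf{Hot}}
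\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\klim}{\varinjlim\nolimits_{(\kappa)}}
\newcommand{\plim}{\varprojlim\nolimits}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}

\begin{document}

\title[Flat-type intervals of cotorsion pairs]
{Flat-type intervals of cotorsion pairs, \\ flat comodules,
and independence \\ of the two periodicity properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
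 A theorem of Positselski characterizes, by two periodicity properties,
the cotorsion pairs of the flat type among those sandwiched between
a very flat-type and a flat-type cotorsion pair in a Grothendieck
category.
 We extend the theorem to exact categories, with no generating sets and
no bound on projective dimensions.
 Then we show that its remaining hypothesis follows from accessibility
properties of the class of flat objects.
 In particular, the flat cotorsion pairs in comodules over suitable
corings and in quasi-coherent modules over quasi-algebras are of
the flat type, which settles two cases left open by Positselski.
 Finally, we prove in ZFC that neither of the two periodicity properties
implies the other, even over von Neumann regular rings, and that
Neeman's flat and projective module theorem fails in a Grothendieck
category with a projective generator.
\end{abstract}

\maketitle

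\tableofcontents

\section*{Introduction}
\medskip

 We ask three questions about the main theorem of Positselski's
paper~\cite{P}.
 Which of its hypotheses are needed?
 When are the needed ones satisfied?
 Can either of the two periodicity properties in its conclusion be
omitted?

\subsection{{}} \label{introd-source}
 Let $\sE$ be an exact category with enough injective and projective
objects.
 A complex in $\sE$ is \emph{coacyclic} (in the sense of Becker) if
all its morphisms to complexes of injectives are homotopic to zero.
 \emph{Contraacyclic} complexes are defined dually.
 The Verdier quotients of $\Hot(\sE)$ by the classes $\Ac^\bco(\sE)$ and
$\Ac^\bctr(\sE)$ of such complexes are denoted by $\sD^\bco(\sE)$ and
$\sD^\bctr(\sE)$.
 In the terminology of~\cite[Section~7]{P}, the category $\sE$ is
\emph{of the flat type} if $\Ac^\bco(\sE)=\Ac(\sE)=\Ac^\bctr(\sE)$
and the natural functors
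$$
 \Hot(\sE^\inj)\rarrow\sD(\sE)\longleftarrow\Hot(\sE_\proj)
$$
are equivalences.
 The basic example is the category of flat modules over a ring, by
the theorems of Neeman~\cite{Neem} and of Bazzoni, Cort\'es-Izurdiaga,
and Estrada~\cite{BCE}.

 Consider three hereditary complete cotorsion pairs
\begin{equation} \label{triple}
 (\sA_1,\sB_1)\le(\sF,\sC)\le(\sA_2,\sB_2)
\end{equation}
in a category~$\sK$; the notation means that
$\sA_1\subset\sF\subset\sA_2$.
 Positselski assumes that $\sK$ is a Grothendieck category, that all
three pairs are generated by sets, that the objects of $\sA_1$ have
finite projective dimensions, and that the exact category
$\sA_2\cap\sB_1$ is of the flat type.
 The last two assumptions are expressed by saying that $(\sA_1,\sB_1)$
is \emph{of the very flat type} and $(\sA_2,\sB_2)$ is \emph{of the flat
type}.
 His theorem~\cite[Theorems~0.3 and~9.9]{P} is the equivalence of
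conditions~(1--8) below under these assumptions.

\subsection{{}} \label{introd-interval}
 Let $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$ be hereditary complete cotorsion
pairs in an idempotent-complete exact category $\sK$, and put
$\sE=\sA_2\cap\sB_1$.
 We say that the two pairs form an \emph{interval of the flat type} if
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item $\Ac(\sE)\subset\Ac^\bco(\sA_2)\cap\Ac^\bctr(\sB_1)$;
\item every $X^\bu\in\Com(\sA_2)$ fits into a short exact sequence
$0\to E^\bu\to P^\bu\to X^\bu\to0$ with $P^\bu\in\Com(\sA_1)$ and
$E^\bu\in\Ac(\sE)$;
\item every $Y^\bu\in\Com(\sB_1)$ fits into a short exact sequence
$0\to Y^\bu\to D^\bu\to E^\bu\to0$ with $D^\bu\in\Com(\sB_2)$ and
$E^\bu\in\Ac(\sE)$.
\end{enumerate}
 For two pairs generated by sets in a Grothendieck category, this
just means that $\sE$ is of the flat type (Lemma~\ref{interval-lemma}).
 So the following theorem contains the one of Positselski.

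\begin{thm} \label{main-theorem}
 Let~\eqref{triple} be hereditary complete cotorsion pairs in
an idempotent-complete exact category\/~$\sK$.
 If the outer pairs form an interval of the flat type, then
the following conditions are equivalent:
\begin{enumerate}
\item the exact category\/ $\sF\cap\sB_1$ is of the flat type;
\item $\sD^\bco(\sA_1)\rarrow\sD^\bco(\sF)$ is an equivalence;
\item $\sD^\bco(\sF)\rarrow\sD^\bco(\sA_2)$ is an equivalence;
\item $\Com(\sF)\cap\Ac^\bco(\sA_2)=\Ac^\bco(\sF)$;
\item $\sD^\bctr(\sB_2)\rarrow\sD^\bctr(\sC)$ is an equivalence;
\item $\sD^\bctr(\sC)\rarrow\sD^\bctr(\sB_1)$ is an equivalence;
\item $\Com(\sC)\cap\Ac^\bctr(\sB_1)=\Ac^\bctr(\sC)$;
\item both of the following periodicity properties hold:
\begin{enumerate}
\item $\Com(\sF)\cap\Ac(\sA_2)=\Ac(\sF)$;
\item $\Com(\sC)\cap\Ac(\sB_1)=\Ac(\sC)$;
\end{enumerate}
\item all complexes in\/ $\sF\cap\sC$ that are acyclic in\/
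$\sA_2\cap\sB_1$ are contractible;
\item the exact category\/ $\sA_2\cap\sC$ is of the flat type.
\end{enumerate}
 Here the functors are induced by the inclusions, and they are always
well-defined.
\end{thm}

\subsection{{}}
 The flat-type hypothesis is the hard one to verify.
 Apart from pairs of the very flat type, it is established in~\cite{P}
for flat modules and for flat quasi-coherent sheaves on quasi-compact
semi-separated schemes.
 Our second result deduces it from conditions which do not mention
complexes.

\begin{thm} \label{accessible-theorem}
 Let\/ $\sK$ be a Grothendieck category, $\kappa$~be an uncountable
regular cardinal, and\/ $\sA_2\subset\sK$ be a resolving subcategory
closed under directed colimits.
 Denote by\/ $\sS$ the class of objects of\/ $\sA_2$ that are
$\kappa$-presentable in\/~$\sK$.
 Assume that\/ $\sS$ is closed under kernels of epimorphisms and
every object of\/ $\sA_2$ is a $\kappa$-directed colimit of objects
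from\/~$\sS$.
 Let $(\sA_1,\sB_1)$ be the cotorsion pair generated by\/ $\sS$, and
put\/ $\sB_2=\sA_2^{\perp_1}$.

 Then $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$ are hereditary complete cotorsion
pairs generated by sets, and they form an interval of the flat type.
 If the objects of\/ $\sS$ have finite projective dimensions, then
$(\sA_2,\sB_2)$ is a cotorsion pair of the flat type.
\end{thm}

 In Section~\ref{comodules-secn} we deduce a positive answer to
the question about flat comodules in~\cite[Example~8.11]{P}, and confirm
the expectation about flat quasi-coherent $\cA$-modules stated
in~\cite[Example~8.10]{P}.
 One might hope that directed colimits of objects of bounded projective
dimension always belong to a flat-type cotorsion pair, without any
presentability assumption.
 Theorem~\ref{neeman-fails} shows that this is false.

\subsection{{}}
 The most attractive further improvement would be to keep only one
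half of condition~(8).
 Indeed, in the setting of each of the two relative periodicity
conjectures of~\cite{P}, one half is known and the other half is
the conjecture.
 Our third result is that no such improvement exists.

\begin{thm} \label{independence-theorem}
 Take the projective and the flat cotorsion pairs in a module category
as the outer pairs in~\eqref{triple}.
 There are hereditary complete cotorsion pairs $(\sF,\sC)$ between them,
generated by sets, for which \par
\textup{(a)} condition~\textup{(8a)} holds and~\textup{(8b)} fails,
over a Boolean ring of cardinality\/~$\aleph_\omega$; \par
\textup{(b)} condition~\textup{(8b)} holds and~\textup{(8a)} fails,
over the endomorphism ring of an\/ $\mathbb F_2$-vector space of
dimension\/~$2^{\aleph_\omega}$.
\end{thm}

 Part~(b) is the harder one.
 We do not know whether an example as in~(b) exists over a commutative
ring.

\subsection{{}}
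 Let us describe the closest earlier work besides~\cite{P}.
 Periodicity properties of a class of filtered objects inside a class of
directed colimits were studied in~\cite{Pgen}.
 The use of $\aleph_1$-accessibility to prove cotorsion periodicity for
sheaves and comodules comes from~\cite{PS,Pflcc}, and flat contramodules
were treated in~\cite{Pbc}.
 For comodules, what Theorem~\ref{accessible-theorem} adds is
the comparison of acyclic and contraacyclic complexes.
 All our counterexamples start from a vanishing theorem at
$\aleph_\omega$ of Dicks, Kropholler, Leary, and Thomas~\cite{DKLT}.
 Vanishing results of this kind were recently applied in Gorenstein
homological algebra by Zhang~\cite{Zh} and by Dai and Hu~\cite{DH}.

\Section{Preliminaries}

 We use the notation and terminology of~\cite[Section~1]{P}, dropping
the prefix ``Becker'' from ``coacyclic'' and ``contraacyclic''.
 All exact categories are idempotent-complete.
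 The objects of cocycles of an acyclic complex are denoted by
$Z^n(X^\bu)$.

 We write $X^\bu\perp Y^\bu$ if the complex $\Hom_\sK(X^\bu,Y^\bu)$
is acyclic.
 Let $(\sA,\sB)$ be a cotorsion pair in~$\sK$.
 For $X^\bu\in\Com(\sA)$ and $Y^\bu\in\Com(\sB)$, this Hom complex is
an exact functor of each argument.
 So the relation~$\perp$ has the two-out-of-three property for short
exact sequences in $\Com(\sA)$ and in $\Com(\sB)$.
 It is also preserved by transfinitely iterated extensions in the first
argument, by the Eklof lemma~\cite[Lemmas~1.3 and~1.6]{P}.

 If $(\sA,\sB)$ is complete, then $\sA$ has enough injectives, $\sB$ has
enough projectives, and $\sA^\inj=\sA\cap\sB=\sB_\proj$.
 For hereditary complete pairs $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$,
the category $\sE=\sA_2\cap\sB_1$ has enough of both, with
$\sE^\inj=\sA_2\cap\sB_2$ and $\sE_\proj=\sA_1\cap\sB_1$
\cite[Lemmas~1.9 and~4.5]{P}.
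 Thus a complex in $\sE$ is coacyclic in $\sE$ exactly when it is
coacyclic in~$\sA_2$, and contraacyclic in $\sE$ exactly when it is
contraacyclic in~$\sB_1$.

\begin{lem} \label{easy-orthogonality}
 Let $(\sA,\sB)$ be a cotorsion pair, $X^\bu\in\Com(\sA)$, and
$Y^\bu\in\Com(\sB)$.
 Then $X^\bu\perp Y^\bu$ in each of the following cases: \par
\textup{(a)} $Y^\bu\in\Ac(\sB)$ and one of the two complexes is
bounded above; \par
\textup{(b)} $X^\bu\in\Ac(\sA)$ and one of the two complexes is
bounded below; \par
\textup{(c)} $X^\bu\in\Ac(\sA)$ and $Y^\bu\in\Ac(\sB)$.
\end{lem}

\begin{proof}
 In case~(a), a homotopy~$h$ for a morphism $f\colon X^\bu\to Y^\bu$
is built by descending induction, starting with zero in high degrees.
 The morphism $f^n-h^{n+1}d$ lands in $Z^n(Y^\bu)$, and it lifts to
$h^n\colon X^n\to Y^{n-1}$ because $\Ext^1_\sK(X^n,Z^{n-1}(Y^\bu))=0$.
 Case~(b) is dual, and case~(c) is~\cite[Lemma~1.4]{P}.
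\end{proof}

 For pairs generated by a set in a Grothendieck category, the next lemma
is contained in~\cite[Propositions~2.1 and~2.2]{P}.

\begin{lem} \label{coacyclic-lemma}
 Let $(\sA,\sB)$ be a hereditary complete cotorsion pair in an exact
category.
 A complex $X^\bu$ in\/ $\sA$ is coacyclic if and only if
$X^\bu\perp Y^\bu$ for all $Y^\bu\in\Com(\sB)$.
 A complex $Y^\bu$ in\/ $\sB$ is contraacyclic if and only if
$X^\bu\perp Y^\bu$ for all $X^\bu\in\Com(\sA)$.
\end{lem}

\begin{proof}
 The ``if'' parts are clear, and the two assertions are dual.
 Let $X^\bu$ be coacyclic in $\sA$ and $Y^\bu\in\Com(\sB)$.
 The bounded above silly truncations of $Y^\bu$ present
$\Hom_\sK(X^\bu,Y^\bu)$ as the limit of a tower of surjections of
complexes.
 So we can assume that $Y^\bu$ is bounded above.
 Then there is a morphism $J^\bu\to Y^\bu$ from a bounded above complex
in $\sB_\proj=\sA^\inj$ whose cone is acyclic in~$\sB$
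\cite[Theorem~12.7]{Bueh}.
 The complex $X^\bu$ is orthogonal to $J^\bu$ by assumption and to
the cone by Lemma~\ref{easy-orthogonality}(a).
\end{proof}

 It follows that $\Ac^\bco(\sA_1)\subset\Ac^\bco(\sA_2)$ and
$\Ac^\bctr(\sB_2)\subset\Ac^\bctr(\sB_1)$ for any hereditary complete
pairs $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$.
 Hence the functors in Theorem~\ref{main-theorem} are well-defined.

 The following horseshoe argument goes back to~\cite{AuR}; it was
applied to acyclic complexes of modules in~\cite{YL}.

\begin{lem} \label{horseshoe}
 Let $(\sA,\sB)$ be a hereditary complete cotorsion pair in\/ $\sK$ and
$X^\bu\in\Ac(\sK)$.
 Then there are short exact sequences
$$
 0\to X^\bu\to M^\bu\to N^\bu\to0 \quad\text{and}\quad
 0\to M'{}^\bu\to N'{}^\bu\to X^\bu\to0
$$
with $M^\bu$, $M'{}^\bu\in\Ac(\sB)$ and $N^\bu$, $N'{}^\bu\in\Ac(\sA)$,
inducing short exact sequences of the objects of cocycles.
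\end{lem}

\begin{proof}
 Put $Z^n=Z^n(X^\bu)$ and choose special preenvelope sequences
$0\to Z^n\to B^n\to A^n\to0$.
 As $\Ext^2_\sK(A^{n+1},B^n)=0$, the map
$\Ext^1_\sK(B^{n+1},B^n)\to\Ext^1_\sK(Z^{n+1},B^n)$ is surjective.
 Therefore the preenvelopes extend to a morphism from
$0\to Z^n\to X^n\to Z^{n+1}\to0$ to some short exact sequence
$0\to B^n\to M^n\to B^{n+1}\to0$.
 By~\cite[Corollaries~3.2 and~3.6]{Bueh}, the morphism $X^n\to M^n$ is
an admissible monomorphism whose cokernel is an extension of $A^{n+1}$
by~$A^n$.
 Splicing gives the first sequence, and the second one is dual.
\end{proof}

 For a chain $(X_\alpha)_{\alpha<\tau}$ indexed by an ordinal and for
$\beta\le\tau$, put $X_{<\beta}=\varinjlim_{\alpha<\beta}X_\alpha$.
 The transition morphisms in a chain need not be monomorphisms.
 The next lemma and its use in periodicity arguments come
from~\cite{PPT,PS}.

\begin{lem} \label{chain-lemma}
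 Let\/ $\sK$ be a Grothendieck category. \par
\textup{(a)} For any chain in\/ $\sK$, the kernel of\/
$\coprod_{\alpha<\tau}X_\alpha\to X_{<\tau}$ is filtered by
the objects $X_{<\beta}$, \,$\beta<\tau$. \par
\textup{(b)} Let $(\sA,\sB)$ be a hereditary complete cotorsion pair
in\/ $\sK$ and $(X_\alpha^\bu)_{\alpha<\tau}$ be a chain in\/
$\Ac^\bco(\sA)$.
 If $X_{<\beta}^\bu\in\Com(\sA)$ for all $\beta\le\tau$, then
$X_{<\tau}^\bu\in\Ac^\bco(\sA)$.
\end{lem}

\begin{proof}
 (a)~The kernels $K_\beta$ of
$\coprod_{\alpha<\beta}X_\alpha\to X_{<\beta}$ form a smooth chain of
subobjects, since directed colimits are exact.
 The projection identifies $K_{\beta+1}$ with
$\coprod_{\alpha<\beta}X_\alpha$, whence
$K_{\beta+1}/K_\beta\simeq X_{<\beta}$.

 (b)~By induction on~$\tau$, the complexes $X^\bu_{<\beta}$ with
$\beta<\tau$ are coacyclic.
 Apply part~(a) in $\Com(\sK)$, the Eklof lemma, and
the two-out-of-three property.
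\end{proof}

\Section{Intervals of the Flat Type}

 In this section we compare conditions~(I--III) of
Section~\ref{introd-interval} with the notion of an exact category of
the flat type.

\begin{lem} \label{interval-lemma}
 Let $(\sA_1,\sB_1)\le(\sA_2,\sB_2)$ be hereditary complete cotorsion
pairs in an exact category\/~$\sK$.
 If they form an interval of the flat type, then the exact category\/
$\sE=\sA_2\cap\sB_1$ is of the flat type.
 The converse holds in either of the following cases: \par
\textup{(a)} $\sK$ is a Grothendieck category and both pairs are
generated by sets; \par
\textup{(b)} the two pairs are $(\sK_\proj,\sK)$ and $(\sK,\sK^\inj)$.
\end{lem}

\begin{proof}
 Assume~(I--III) and let $X^\bu\in\Com(\sE)$.
 In~(II), the terms of $P^\bu$ lie in $\sA_1\cap\sB_1=\sE_\proj$.
 The cone of $P^\bu\to X^\bu$ is an extension of a contractible complex
by $E^\bu[1]$, so it is acyclic in $\sE$, and contraacyclic by~(I).
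 If $X^\bu$ is contraacyclic, then so is~$P^\bu$; hence $P^\bu$ is
contractible and $X^\bu$ is acyclic.
 Thus $\Ac(\sE)=\Ac^\bctr(\sE)$, and the fully faithful functor
$\Hot(\sE_\proj)\to\sD^\bctr(\sE)$ is essentially surjective.
 The assertions about injectives are dual.

 Conversely, let $\sE$ be of the flat type.
 Then~(I) holds.
 In case~(a), there are complete cotorsion pairs
$(\Com(\sA_1),\Ac^\bctr(\sB_1))$ and $(\Ac^\bco(\sA_2),\Com(\sB_2))$
in $\Com(\sK)$ \cite[Propositions~2.2 and~2.1]{P}.
 For the first one, the kernel of a special precover of a complex in
$\sA_2$ is a contraacyclic, hence acyclic, complex in~$\sE$.
 This gives~(II), and the second pair gives~(III).

 In case~(b), every complex $X^\bu$ receives a morphism with
a contraacyclic cone from a complex of projectives.
 After adding a contractible complex of projectives to the source, it
becomes a termwise admissible epimorphism.
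 Its kernel is contraacyclic, hence acyclic.
 This gives~(II), and (III) is dual.
\end{proof}

\begin{exs}
 (1)~By case~(a), the outer pairs in~\cite[Theorem~0.3]{P} form
an interval of the flat type.
 In that setting our condition~(1) is the definition of flat type for
$(\sF,\sC)$, and $\Ac(\sB_1)$ can be replaced by $\Ac(\sK)$ in~(8b)
by~\cite[Lemma~6.7]{P}.
 So our conditions~(1--8) agree with the ones there.

 (2)~By case~(b), Theorem~\ref{main-theorem} applies to every hereditary
complete cotorsion pair in every exact category of the flat type.
 This includes the category of flat contramodules
from~\cite[Example~8.12]{P}, for which the ambient abelian category is
usually not Grothendieck.
\end{exs}

\Section{An Arbitrary Sandwiched Cotorsion Pair}

 The arguments in~\cite[Section~9]{P} use complete cotorsion pairs of
complexes attached to $(\sF,\sC)$ by the Eklof--Trlifaj theorem.
 We use instead the approximations (II--III) for the outer pairs
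together with Lemma~\ref{horseshoe}.

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
 The hypotheses are self-dual.
 Duality interchanges (1) with~(10), conditions (2--4) with~(5--7), and
(8a) with~(8b).
 We add one more self-dual condition:
\begin{itemize}
\item[(0)] $E_1^\bu\perp E_2^\bu$ for all
$E_1^\bu\in\Com(\sF)\cap\Ac(\sE)$ and $E_2^\bu\in\Com(\sC)\cap\Ac(\sE)$.
\end{itemize}

 (4)~$\Longrightarrow$~(0)
 By~(I) and~(4), the complex $E_1^\bu$ is coacyclic in~$\sF$.
 Apply Lemma~\ref{coacyclic-lemma}.

 (0)~$\Longrightarrow$~(4)
 Let $X^\bu\in\Com(\sF)\cap\Ac^\bco(\sA_2)$ and $Y^\bu\in\Com(\sC)$.
 Choose sequences
$$
 0\to E_1^\bu\to P^\bu\to X^\bu\to0 \quad\text{and}\quad
 0\to Y^\bu\to D^\bu\to E_2^\bu\to0
$$
as in~(II) and~(III).
 Since $(\sF,\sC)$ is hereditary, the first one lies in $\Com(\sF)$ and
the second one in $\Com(\sC)$.
 We have $P^\bu\perp E_2^\bu$ by~(I) and Lemma~\ref{coacyclic-lemma},
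and $E_1^\bu\perp E_2^\bu$ by~(0).
 Hence $X^\bu\perp E_2^\bu$.
 The same lemma gives $X^\bu\perp D^\bu$, so $X^\bu\perp Y^\bu$.
 Thus $X^\bu$ is coacyclic in~$\sF$.

 By duality, conditions (0), (4), and~(7) are equivalent.

 (3)~$\Longleftrightarrow$~(4)
 By~(I) and~(II), every complex in $\sA_2$ receives a morphism from
a complex in $\sF$ with a cone coacyclic in~$\sA_2$.
 By~\cite[Lemma~8.1(a)]{P},
$$
 \Hot(\sF)/(\Hot(\sF)\cap\Ac^\bco(\sA_2))\simeq\sD^\bco(\sA_2).
$$
 So the functor in~(3) is a Verdier quotient functor, and (4)~says that
its kernel is zero.

 (2)~$\Longleftrightarrow$~(3)
 Condition~(7) is trivially true when the middle pair is
$(\sA_1,\sB_1)$.
 By what has been proved, the functor
$\sD^\bco(\sA_1)\to\sD^\bco(\sA_2)$ is therefore an equivalence.
 It is the composition of the functors in~(2) and~(3).

 By duality, conditions (0) and~(2--7) are all equivalent.

 (7)~$\Longrightarrow$~(8a)
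 Let $X^\bu\in\Com(\sF)\cap\Ac(\sA_2)$ and $C\in\sC$.
 Starting from $C^0=C$, choose special preenvelope sequences
$0\to C^n\to D^n\to C^{n+1}\to0$ for the pair $(\sA_2,\sB_2)$.
 Then $C^n\in\sA_2\cap\sC$ for $n\ge1$.
 We obtain a short exact sequence $0\to C\to D^\bu\to E^\bu\to0$, where
$E^\bu=(C^1\to D^1\to D^2\to\dotsb)$ belongs to
$\Com(\sC)\cap\Ac(\sE)$.
 By~(I) and~(7), the complex $E^\bu$ is contraacyclic in $\sC$, so
$X^\bu\perp E^\bu$.
 Also $X^\bu\perp D^\bu$ by Lemma~\ref{easy-orthogonality}(b).
 Hence $\Hom_\sK(X^\bu,C)$ is acyclic.
 Since $\Ext^1_\sK(X^n,C)=0$, this means that
$\Ext^1_\sK(Z^n(X^\bu),C)=0$ for all~$n$.
 Thus $X^\bu\in\Ac(\sF)$.

 Dually, (4) implies~(8b).

 (8)~$\Longrightarrow$~(9)
 By~(8), a complex as in~(9) is acyclic in the split exact category
$\sF\cap\sC$.

 (9)~$\Longrightarrow$~(0)
 Lemma~\ref{horseshoe} provides a sequence
$0\to E_1^\bu\to M^\bu\to N^\bu\to0$ with $M^\bu\in\Ac(\sC)$ and
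$N^\bu\in\Ac(\sF)$.
 The terms of $M^\bu$ lie in $\sF\cap\sC$ and its cocycles lie in
$\sA_2\cap\sC\subset\sE$.
 By~(9), it is contractible, so its cocycles belong to~$\sF$.
 As $(\sF,\sC)$ is hereditary, $E_1^\bu\in\Ac(\sF)$.
 Dually, $E_2^\bu\in\Ac(\sC)$.
 Now use Lemma~\ref{easy-orthogonality}(c).

 (1)~$\Longrightarrow$~(9)
 Put $\sE'=\sF\cap\sB_1$.
 A complex as in~(9) is contraacyclic in $\sB_1$ by~(I), hence
in~$\sE'$.
 By~(1), it is coacyclic in~$\sE'$.
 Its terms are injective in $\sE'$, so it is contractible.

 (4) and (8)~$\Longrightarrow$~(1)
 By Lemma~\ref{interval-lemma}, it is enough to check~(I--III) for
the smaller interval $(\sA_1,\sB_1)\le(\sF,\sC)$.
 Conditions~(I) and~(II) are inherited from the larger interval,
by~(4) and~(8a) respectively.
 For~(III), let $Y^\bu\in\Com(\sB_1)$, and choose
$0\to Y^\bu\to D^\bu\to E^\bu\to0$ for the larger interval.
 By Lemma~\ref{horseshoe}, there is a sequence
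$0\to M^\bu\to N^\bu\to E^\bu\to0$ with $M^\bu\in\Ac(\sC)$ and
$N^\bu\in\Ac(\sF)$.
 The cocycles of $N^\bu$ are extensions of objects of $\sB_1$, so
$N^\bu\in\Ac(\sE')$.
 The pullback $D'{}^\bu=D^\bu\times_{E^\bu}N^\bu$ is an extension of
$D^\bu$ by $M^\bu$, hence a complex in~$\sC$.
 The required sequence is $0\to Y^\bu\to D'{}^\bu\to N^\bu\to0$.

 Finally, (10) is dual to~(1), while (9) is self-dual.
\end{proof}

\begin{rem}
 If the functor in~(2) is essentially surjective, then the functor
in~(3) has zero kernel, because their composition is an equivalence.
 So essential surjectivity suffices in~(2), and dually in~(5).
 This covers the two additional conditions in~\cite[Theorem~9.9]{P}.
\end{rem}

\Section{Accessible Resolving Subcategories}

 The aim of this section is to prove Theorem~\ref{accessible-theorem},
whose notation and assumptions we keep throughout.

 The class $\sS$ generates $\sK$, so $\sK$ is locally
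$\kappa$-presentable.
 So is $\Com(\sK)$, and since $\kappa$ is uncountable, a complex is
$\kappa$-presentable exactly when all its terms are.
 We call $\kappa$-presentable objects and complexes \emph{small}.
 For a class $\sT$ of small objects or complexes, $\klim\sT$ denotes
the class of their $\kappa$-directed colimits.
 We will use the standard \emph{factorization criterion}: one has
$X\in\klim\sT$ if and only if every morphism from a small object to $X$
factors through an object of~$\sT$ \cite[Proposition~1.2]{Pacc}.
 In particular, $\klim\sT$ is closed under $\kappa$-directed colimits
and direct summands.
 Notice that $\sS$ is closed under coproducts and directed colimits of
cardinality less than~$\kappa$.

\begin{lem} \label{two-pairs}
 Both $(\sA_1,\sB_1)$ and $(\sA_2,\sB_2)$ are hereditary complete
cotorsion pairs generated by sets.
 The class\/ $\sA_1$ consists of the direct summands of\/ $\sS$-filtered
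objects.
\end{lem}

\begin{proof}
 By~\cite[Theorem~2.33]{AR}, there is a cardinal~$\gamma$ such that
every nonzero object $F\in\sK$ has a nonzero $\gamma$-presentable
$\kappa$-pure subobject~$F'$.
 Morphisms from small objects to $F/F'$ lift to~$F$.
 If $F\in\sA_2$, then the factorization criterion gives $F/F'\in\sA_2$,
and consequently $F'\in\sA_2$.
 Iterating, and using directed colimits at limit steps, we see that
$\sA_2$ is deconstructible.
 The Eklof--Trlifaj theorem~\cite[Theorem~1.7]{P} now gives all
the assertions except that $(\sA_1,\sB_1)$ is hereditary.

 Let $S\in\sS$ and $B\in\sB_1$.
 Any class in $\Ext^2_\sK(S,B)$ vanishes after pullback along some
epimorphism $S'\to S$.
 As $\sS$ generates $\sK$ and $S$ is small, we can take $S'\in\sS$.
 The kernel $S''$ belongs to $\sS$, so the class comes from
$\Ext^1_\sK(S'',B)=0$.
 Hence $\sB_1$ is closed under cokernels of monomorphisms.
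\end{proof}

 The next lemma is a case of~\cite[Theorem~6.2]{Pacc}.
 We include a direct argument.

\begin{lem} \label{complexes-accessible}
 One has\/ $\Com(\sA_2)=\klim\Com(\sS)$.
\end{lem}

\begin{proof}
 Let $P^\bu\to X^\bu$ be a morphism from a small complex to a complex
in~$\sA_2$.
 Given~$n$, factor its component as $P^n\to S\to X^n$ with $S\in\sS$.
 Push out $P^\bu$ along the morphism of contractible two-term complexes
$D_{n,n+1}(P^n)\to D_{n,n+1}(S)$.
 This factors $P^\bu\to X^\bu$ through a small complex with the term $S$
in degree~$n$.
 Repeat this countably many times, visiting every degree infinitely
often.
 The colimit is a complex in~$\sS$.
\end{proof}

\begin{prop} \label{coacyclic-accessible}
 Let\/ $\sT$ be the class of small coacyclic complexes in\/~$\sA_1$.
 Then\/ $\Ac^\bco(\sA_2)\subset\klim\sT$.
\end{prop}

\begin{proof}
 Put $\sL=\klim\sT\subset\Com(\sA_2)$.
 This class contains the complexes $D_{n,n+1}(F)$ with $F\in\sA_2$.
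 Every coacyclic complex in $\sA_2$ is a direct summand of a complex
filtered by these~\cite[proof of Proposition~2.1]{P}.
 So it suffices to show that $\sL$ is closed under extensions and under
colimits of chains.

 Let $0\to X_1^\bu\to X^\bu\to X_2^\bu\to0$ be exact with
$X_i^\bu\in\sL$, and let $P^\bu\to X^\bu$ be a morphism with $P^\bu$
small.
 Its composition with $X^\bu\to X_2^\bu$ factors through a complex
from~$\sT$.
 Passing to the pullback, we can assume that $X_2^\bu\in\sT$.
 By Lemma~\ref{complexes-accessible}, the morphism $P^\bu\to X^\bu$
factors through some $S^\bu\in\Com(\sS)$, and since $X_2^\bu$ is small,
we can arrange that $S^\bu\to X_2^\bu$ is an epimorphism.
 Its kernel $S_1^\bu$ is a complex in $\sS$, so $S_1^\bu\to X_1^\bu$
factors through some $T_1^\bu\in\sT$.
 The pushout of $S^\bu\leftarrow S_1^\bu\to T_1^\bu$ is small and is
an extension of $X_2^\bu$ by~$T_1^\bu$.
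 Thus it belongs to $\sT$, and $P^\bu\to X^\bu$ factors through it.

 Now let $(X_\alpha^\bu)_{\alpha<\tau}$ be a chain in~$\sL$.
 We can assume that $\tau$ is an infinite regular cardinal.
 If $\tau\ge\kappa$, the colimit is $\kappa$-directed; so let
$\tau<\kappa$.
 The category of $\tau$-indexed chains of complexes is locally
$\kappa$-presentable, and its $\kappa$-presentable objects are chains of
small complexes.
 Hence any morphism $P^\bu\to X^\bu_{<\tau}$ with $P^\bu$ small factors
through $P^\bu_{<\tau}$ for some chain of small complexes
$(P_\alpha^\bu)$ mapping to $(X_\alpha^\bu)$.

 We factor this morphism of chains through a chain $(T_\alpha^\bu)$ in
$\sT$, by recursion.
 At step~$\beta$, the pushout of
$P_\beta^\bu\leftarrow P_{<\beta}^\bu\to T_{<\beta}^\bu$ is small, so
its morphism to $X_\beta^\bu$ factors through some $T_\beta^\bu\in\sT$.
 All the complexes $T_{<\beta}^\bu$, \,$\beta\le\tau$, have terms in
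$\sS\subset\sA_1$.
 By Lemma~\ref{chain-lemma}(b), we have $T^\bu_{<\tau}\in\sT$, and
$P^\bu\to X^\bu_{<\tau}$ factors through this complex.
\end{proof}

\begin{lem} \label{small-tests}
 A complex $Y^\bu$ in\/ $\sB_1$ is contraacyclic provided that
$P^\bu\perp Y^\bu$ for all bounded below complexes $P^\bu$ in\/~$\sS$.
\end{lem}

\begin{proof}
 Any complex in $\sA_1$ is a direct summand of a complex $Q^\bu$ with
$\sS$-filtered terms.
 Such a complex $Q^\bu$ is filtered by bounded below complexes in~$\sS$;
cf.~\cite[proof of Proposition~4.3]{Sto}.
 Indeed, the Hill lemma~\cite[Theorem~2.1]{Sto} provides, in each $Q^n$,
a family of subobjects closed under sums, with $\sS$-filtered
subquotients, whose small members contain all $\kappa$-generated
subobjects.
 At each step of the filtration one adds a subcomplex
$N^n\to N^{n+1}\to\dotsb$ made of such small members, chosen
successively so that $d(N^i)\subset N^{i+1}$.
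 The assertion now follows from the Eklof lemma.
\end{proof}

\begin{prop} \label{three-classes}
 For a complex $X^\bu$ in\/ $\sE=\sA_2\cap\sB_1$, the following
conditions are equivalent:
\begin{enumerate}
\item $X^\bu$ is acyclic in\/~$\sE$;
\item $X^\bu$ is contraacyclic in\/~$\sB_1$;
\item $X^\bu$ is coacyclic in\/~$\sA_2$.
\end{enumerate}
\end{prop}

\begin{proof}
 (1)~$\Longrightarrow$~(2)
 For every small object $N$, the complex $\Hom_\sK(N,X^\bu)$ is acyclic.
 Indeed, a morphism $N\to Z^n(X^\bu)$ factors through some $S\in\sS$,
and $S\to Z^n(X^\bu)$ lifts to $X^{n-1}$ because
$Z^{n-1}(X^\bu)\in\sB_1$.

 We continue with an argument going back to Neeman~\cite{Neem}.
 Let $f\colon P^\bu\to X^\bu$ be a morphism from a small complex with
$f^i=0$ for $i<n$.
 The objects $N^i=\coker(P^{i-1}\to P^i)$ are small.
 The morphism $df^{n+1}$ is a cocycle in $\Hom_\sK(N^{n+1},X^\bu)$, so
$df^{n+1}=dg$ for some $g\colon P^{n+1}\to X^{n+1}$ with $gd=0$.
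 Next, $f^{n+1}-g=dh^{n+1}$ for some $h^{n+1}\colon P^{n+1}\to X^n$.
 The morphism $u=f^n-h^{n+1}d$ satisfies $du=0$ and $ud=0$.
 So it is a cocycle in $\Hom_\sK(N^n,X^\bu)$, and $u=dh^n$ for some
$h^n\colon P^n\to X^{n-1}$ with $h^nd=0$.
 The homotopy with the two components $h^n$ and~$h^{n+1}$ changes~$f$
into a morphism vanishing in the degrees~$\le n$.
 Repeating this, we get a sequence of homotopies whose sum is finite
in every degree.
 Thus $f$ is homotopic to zero, and Lemma~\ref{small-tests} applies.

 (2)~$\Longrightarrow$~(3)
 A morphism from a small complex to $X^\bu$ factors through some
$S^\bu\in\Com(\sS)$ by Lemma~\ref{complexes-accessible}.
 By Lemma~\ref{coacyclic-lemma}, the morphism $S^\bu\to X^\bu$ is
homotopic to zero, so it factors through the cone of~$\id_{S^\bu}$.
 Hence $X^\bu$ is a directed colimit of contractible complexes in~$\sS$.
 The class $\Ac^\bco(\sA_2)$ is closed under colimits of chains by
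Lemma~\ref{chain-lemma}(b), and therefore under all directed
colimits~\cite[Lemma~1.6 and Corollary~1.7]{AR}.

 (3)~$\Longrightarrow$~(2)
 By Proposition~\ref{coacyclic-accessible}, a morphism from a small
complex to $X^\bu$ factors through a coacyclic complex in~$\sA_1$.
 As $X^\bu\in\Com(\sB_1)$, it is homotopic to zero by
Lemma~\ref{coacyclic-lemma}.
 Apply Lemma~\ref{small-tests}.

 (2) and (3)~$\Longrightarrow$~(1)
 Coacyclic complexes in $\sA_2$ are acyclic in $\sA_2$, and
contraacyclic complexes in $\sB_1$ are acyclic in~$\sB_1$
\cite[Corollaries~4.2 and~4.4]{P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{accessible-theorem}]
 Proposition~\ref{three-classes} says that
$\Ac^\bco(\sE)=\Ac(\sE)=\Ac^\bctr(\sE)$.
 This is the only property of $\sE$ used in case~(a) of
Lemma~\ref{interval-lemma}.
 In view of Lemma~\ref{two-pairs}, we have an interval of the flat type.

 If the objects of $\sS$ have finite projective dimensions, then these
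dimensions are bounded, since $\sS$ is closed under countable
coproducts.
 By the Eklof lemma, the same bound holds for~$\sA_1$.
 So $(\sA_1,\sB_1)$ is of the very flat type, and $(\sA_2,\sB_2)$ is of
the flat type by Lemma~\ref{interval-lemma}.
\end{proof}

\Section{Flat Comodules and Flat Quasi-Coherent Modules}
\label{comodules-secn}

 Let $\cE$ be a coring over a ring $A$, flat as a right $A$-module.
 Left $\cE$-comodules form a Grothendieck category $\cE\Comodl$.
 The question in~\cite[Example~8.11]{P} is posed under two conditions
from~\cite[Section~5]{Pflcc}:
\begin{itemize}
\item[($*$)] the $A$-flat comodules form a generating class in
$\cE\Comodl$;
\item[(${*}{*}$)] comodules of finite projective dimension over $A$ have
finite projective dimension in $\cE\Comodl$.
\end{itemize}

\begin{cor} \label{comodule-cor}
 Under condition~\textup{($*$)}, the class\/ $\sA_2$ of $A$-flat
comodules satisfies the assumptions of Theorem~\ref{accessible-theorem}
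with $\kappa=\aleph_1$.
 If~\textup{(${*}{*}$)} also holds, then the cotorsion pair of $A$-flat
and cotorsion comodules is of the flat type.
\end{cor}

\begin{proof}
 The class $\sA_2$ is resolving and closed under directed colimits.
 By~\cite[Theorem~3.1]{Pflcc}, every $A$-flat comodule is
an $\aleph_1$-directed colimit of comodules that are flat and countably
presented over~$A$.
 The latter are $\aleph_1$-presentable in $\cE\Comodl$
\cite[Section~2]{Pflcc} and are closed under direct summands.
 So they form the class~$\sS$.

 A countably presented flat module $F$ has a resolution
$0\to P_1\to P_0\to F\to0$ by countably generated free modules.
 If $F'\to F$ is an epimorphism from another such module, with
the kernel $K$, then there is an exact sequence
$0\to P_1\to K\oplus P_0\to F'\to0$.
 Hence $K$ is countably presented, and $\sS$ is closed under kernels of
epimorphisms.
 The same resolution shows that, under~(${*}{*}$), the objects of $\sS$
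have finite projective dimensions.
\end{proof}

\begin{cor}
 Let $\cA$ be a quasi-coherent quasi-algebra over a quasi-compact
semi-separated scheme~$X$.
 Then the cotorsion pair of flat and cotorsion quasi-coherent
$\cA$-modules is of the flat type in $\cA\Qcoh$.
\end{cor}

\begin{proof}
 Choose a finite affine open covering $j_\alpha\colon U_\alpha\to X$,
and put $A=\prod_\alpha\cA(U_\alpha)$.
 Quasi-coherent $\cA|_{U_\alpha}$-modules are the same as
$\cA(U_\alpha)$-modules~\cite[Section~3.3]{Pdomc}.
 The functor $\cM\mapsto\prod_\alpha\cM(U_\alpha)$ from $\cA\Qcoh$ to
$A\Modl$ is exact and faithful.
 Its right adjoint $\bigoplus_\alpha j_{\alpha*}$ is exact and preserves
coproducts, because the morphisms~$j_\alpha$ are affine.
 By the Barr--Beck and Eilenberg--Watts theorems, $\cA\Qcoh$ is
the category of comodules over a coring over $A$ that is flat as a right
$A$-module.

 As recalled in~\cite[Example~8.10]{P}, flatness can be checked on
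the covering, and flat quasi-coherent $\cA$-modules form the left-hand
class of a complete cotorsion pair.
 So they correspond to $A$-flat comodules, and ($*$)~holds.
 Every object of $\cA\Qcoh$ has a finite \v Cech coresolution by finite
direct sums of objects of the form $j_{\alpha*}N$.
 Since $\Ext^i_{\cA\Qcoh}(\cM,j_{\alpha*}N)\simeq
\Ext^i_{\cA(U_\alpha)}(\cM(U_\alpha),N)$, condition~(${*}{*}$) holds as
well.
 Apply Corollary~\ref{comodule-cor}.
\end{proof}

\Section{Periodicity for the Left-Hand Class Only}

 From now on $k=\mathbb F_2$.
 For a set $S$, let $B_S=k[e_s:s\in S]/(e_s^2-e_s)$ be the free Boolean
ring.
 All its modules are flat.
 We make $k$ a $B_S$-module by letting every $e_s$ act as~$1$.
 Tensor products are taken over~$k$.

 The following lemma is the Boolean counterpart of the vanishing theorem
for abelian torsion groups in~\cite[Corollary~6.9]{DKLT}.

\begin{lem} \label{vanishing}
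 If\/ $|S|\ge\aleph_n$, then\/ $\Ext^i_{B_S}(k,B_S\ot V)=0$ for all\/
$0\le i\le n$ and all vector spaces~$V$.
\end{lem}

\begin{proof}
 Multiplication by $1-e_s$ is injective on the subspace
$B_{S\setminus\{s\}}\ot V$.
 For infinite $S$, every element of $B_S\ot V$ lies in such a subspace.
 This settles the case $n=0$.

 For $n\ge1$, write $S=S'\sqcup S''$ with $|S'|=\aleph_{n-1}$, and put
$H(V')=\Ext^n_{B_{S'}}(k,B_{S'}\ot V')$ for any vector space~$V'$.
 Apply the induction hypothesis to the spectral sequence
$$
 \Ext^p_{B_{S''}}(k,\Ext^q_{B_{S'}}(k,B_S\ot V))\Longrightarrow
 \Ext^{p+q}_{B_S}(k,B_S\ot V).
$$
 The abutment vanishes in the degrees~$<n$, and in degree~$n$ it
consists of the elements $x\in H(B_{S''}\ot V)$ annihilated by all
$1-e_s$, \,$s\in S''$.
 The $B_{S'}$-module $k$ has a free resolution with terms of
rank~$\le\aleph_{n-1}$.
 So a cocycle representing~$x$ involves at most $\aleph_{n-1}$ elements
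of~$S''$.
 Hence $x$ is the image of some $x'\in H(B_{S''\setminus\{s\}}\ot V)$
with $s\in S''$.
 The map $1-e_s\colon B_{S''\setminus\{s\}}\ot V\to B_{S''}\ot V$ is
a split monomorphism of vector spaces, and remains injective after
applying~$H$.
 Thus $(1-e_s)x=0$ implies $x'=0$.
\end{proof}

 Put $B=B_S$ with $|S|=\aleph_\omega$.
 Then $\Ext^i_B(k,P)=0$ for all $i\ge0$ and all projective $P$.
 In particular, $k$ has infinite projective dimension over~$B$, since
a module of projective dimension~$d$ has nonzero $\Ext^d$ into some free
module.

\begin{proof}[Proof of Theorem~\ref{independence-theorem}(a)]
 Let $(\sF,\sC)$ be the hereditary complete cotorsion pair in $B\Modl$
generated by $k$ and its syzygies.
 So $C\in\sC$ if and only if $\Ext^i_B(k,C)=0$ for all $i>0$.
 Direct sums of copies of $k$ are injective $B$-modules, as $B\to k$ is
flat.
 An augmented projective resolution of $k$ is thus an acyclic complex
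with the terms in~$\sC$.
 The first syzygy of $k$ does not belong to $\sC$, since $k$ is not
projective.
 So (8b) fails.

 For a $B$-module $M$, put $t(M)=\Hom_B(k,M)\subset M$.
 This submodule is injective, hence a direct summand.
 If $M\in\sF\cap\sC$, then $M'=M/t(M)$ belongs to $\sF$ and
$\Ext_B^i(k,M')=0$ for all $i\ge0$.
 The kernel of an epimorphism from a free module onto $M'$ then belongs
to~$\sC$.
 So this epimorphism splits, and $M'$ is projective.

 Let $X^\bu$ be an acyclic complex with the terms in~$\sF$.
 Choose $0\to X^\bu\to M^\bu\to N^\bu\to0$ as in Lemma~\ref{horseshoe}.
 The complex $M^\bu$ has terms in $\sF\cap\sC$ and is acyclic in $\sC$,
so $t(M^\bu)$ is acyclic.
 Therefore $M^\bu/t(M^\bu)$ is an acyclic complex of projective modules
with flat cocycles.
 These cocycles are projective by the flat and projective periodicity
theorem~\cite[Theorem~2.5]{BG}, \cite[Remark~2.15]{Neem}.
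 Thus the cocycles of $M^\bu$ are direct sums of projective modules and
copies of~$k$, and they belong to~$\sF$.
 So do the cocycles of $N^\bu$, and hence those of~$X^\bu$.
 This proves~(8a).
\end{proof}

\Section{Periodicity for the Right-Hand Class Only}

 In this section we prove Theorem~\ref{independence-theorem}(b).

 Let $\sV$ be the category of $k$-vector spaces of dimension at most
$2^{\aleph_\omega}$.
 It is closed under subquotients, tensor products, and products with at
most $\aleph_\omega$ factors.
 Let $A$ be the endomorphism ring of a space of dimension
$2^{\aleph_\omega}$.
 This ring is von Neumann regular, so all $A$-modules are flat.
 Every object of $\sV$ is a direct summand of that space, so we can
identify left $A$-modules with additive functors from $\sV$ to abelian
groups.
 The forgetful functor is an $A$-module, denoted by~$\Id$.

 By a \emph{system} we mean an inverse system $U=(U_p)_{p\in\Delta}$ in
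$\sV$ indexed by a directed poset of cardinality at
most~$\aleph_\omega$.
 Objects of $\sV$ are viewed as constant systems.
 Put $h_U=\varinjlim_p\Hom_k(U_p,{-})$; this is an exact contravariant
functor of~$U$.
 For an inverse system of abelian groups $M$, let $\Pi^\bu(M)$ be
the standard complex computing $\plim^iM$, with the terms
$\Pi^i(M)=\prod_{p_0\le\dotsb\le p_i}M_{p_0}$.
 The bar resolution of the colimit $h_U$ is a projective resolution, so
\begin{equation} \label{ext-lim}
 \Ext^i_A(h_U,X)=\plim^iX(U)
\end{equation}
for every $A$-module~$X$.
 Likewise, $\mathbb R\Hom_A(h_U,X^\bu)$ is the product totalization of
the bicomplex $\Pi^\bu(X^\bu(U))$.

 The tensor product of two systems is indexed by the product of their
posets.
 A system indexed by one factor can be viewed as indexed by the product;
this does not change~$h_U$.
 We call $U$ \emph{lim-acyclic} if $\plim^iU=0$ for all $i>0$, and
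\emph{null} if this holds for all $i\ge0$.

 Let $(\sF,\sC)$ be the cotorsion pair generated by the modules $h_U$
for lim-acyclic $U$, together with their syzygies.
 It is hereditary, complete, and generated by a set.
 By~\eqref{ext-lim}, the class $\sC$ consists of the functors that
preserve lim-acyclicity of systems.
 In particular, $\Id\in\sC$.

\begin{lem} \label{W-lemma}
 There is a short exact sequence of systems\/ $0\to Q\to W\to k\to0$
such that $W\ot U$ is null for every system~$U$.
\end{lem}

\begin{proof}
 Let $B=B_S$ be as above.
 For a finite subset $p\subset S$, put $W_p=(\prod_{s\in p}e_s)B$.
 The transition maps are the inclusions, and the augmentation $B\to k$ is
surjective on every~$W_p$.
 The $B$-module $k$ is the directed colimit of the projective modules
$B/(1-e_s:s\in p)$.
 Hence $\plim^i(W\ot V)=\Ext^i_B(k,B\ot V)=0$ for all $V\in\sV$ and
$i\ge0$, by Lemma~\ref{vanishing}.
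 The case of an arbitrary system follows from the spectral sequence of
an iterated limit.
\end{proof}

 Put $T_n=W\ot Q^{\ot n}$.
 For any system $U$, the short exact sequences
$$
 0\rarrow Q^{\ot(n+1)}\ot U\rarrow T_n\ot U\rarrow
 Q^{\ot n}\ot U\rarrow0
$$
have null middle terms.
 They produce an acyclic complex of $A$-modules
\begin{equation} \label{coresolution}
 0\rarrow h_U\rarrow h_{T_0\ot U}\rarrow h_{T_1\ot U}\rarrow\dotsb,
\end{equation}
functorial in $U$, with the modules of cocycles $h_{Q^{\ot n}\ot U}$.
 If $U$ is null, then so are all $Q^{\ot n}\ot U$ by induction, and
\eqref{coresolution}~is acyclic in~$\sF$.

\begin{prop} \label{a-fails}
 The pair $(\sF,\sC)$ does not satisfy~\textup{(8a)}.
\end{prop}

\begin{proof}
 For $U=k$, all the terms of~\eqref{coresolution} belong to~$\sF$.
 The module of cocycles $h_Q$ does not, since
$\Ext^1_A(h_Q,\Id)=\plim^1Q=k$.
\end{proof}

 Let us call a complex of $A$-modules $X^\bu$ \emph{adjusted} if the map
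$\Hom_A(h_U,X^\bu)\to\mathbb R\Hom_A(h_U,X^\bu)$ is a quasi-isomorphism
for every lim-acyclic system~$U$.
 Adjusted complexes form a triangulated subcategory of $\Hot(A\Modl)$.
 To prove~(8b), we exhibit two kinds of adjusted complexes and show
that every bounded above complex in $\sC$ is built from them.

 Denote by $\sJ\subset\sC$ the class of modules $X$ with
$\Ext^i_A(h_U,X)=0$ for $i>0$ and \emph{all} systems~$U$.
 The first lemma is a version of the cotorsion periodicity theorem
of~\cite{BCE} with a bound on cardinalities.

\begin{lem} \label{J-adjusted}
 Every complex with the terms in\/ $\sJ$ is adjusted.
\end{lem}

\begin{proof}
 Any complex has a quasi-isomorphism to a homotopy injective complex of
injective modules, which is adjusted.
 Passing to the cone, it suffices to show that the cocycles $Z^m$ of
an acyclic complex with the terms in $\sJ$ belong to~$\sJ$.

 We prove that $\Ext^i_A(h_U,Z^m)=0$ for all $i>0$ and all~$m$ by
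induction on the cardinality of the indexing poset~$\Delta$.
 If $\Delta$ is finite, then $h_U$ is projective.
 Otherwise, $\Delta$ is the union of a smooth chain of directed subsets
of smaller cardinality~\cite[Lemma~1.6]{AR}.
 By Lemma~\ref{chain-lemma}(a), the module $h_U$ is the cokernel of
a monomorphism between two modules filtered by modules $h_{U'}$ with
smaller indexing posets.
 The induction hypothesis and the Eklof lemma give
$\Ext^i_A(h_U,Z^m)=0$ for $i\ge2$.
 Finally, $\Ext^1_A(h_U,Z^m)\simeq\Ext^2_A(h_U,Z^{m-1})=0$.
\end{proof}

 The second lemma is where we use that $\sV$ is closed under limits of
systems and that all exact sequences in $\sV$ split.

\begin{lem} \label{L-adjusted}
 Let $L^\bu$ be a complex in\/ $\sC$ such that\/ $\Hom_A(h_N,L^\bu)$ is
acyclic for every null system~$N$.
 Then $L^\bu$ is adjusted.
\end{lem}

\begin{proof}
 Let $U$ be lim-acyclic and $V=\varprojlim U\in\sV$.
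 The natural morphism of systems $V\oplus(W\ot U)\to U$ is termwise
surjective and induces isomorphisms on all~$\plim^i$.
 So its kernel $N$ is null.
 We obtain a short exact sequence
$0\to h_U\to h_V\oplus h_{W\ot U}\to h_N\to0$ in~$\sF$.
 Applying $\Hom_A({-},L^\bu)$, we find that
\begin{equation} \label{L-lim}
 L^\bu(V)\rarrow\Hom_A(h_U,L^\bu)=\varprojlim L^\bu(U)
\end{equation}
is a quasi-isomorphism.

 Let $(V_j)$ be a family of at most $\aleph_\omega$ objects of~$\sV$.
 Its finite subproducts form a system whose associated module
$\bigoplus_jh_{V_j}$ is projective.
 So this system is lim-acyclic by~\eqref{ext-lim}.
 For this system, \eqref{L-lim}~is a quasi-isomorphism
$L^\bu(\prod_jV_j)\to\prod_jL^\bu(V_j)$.

 Return to an arbitrary lim-acyclic~$U$.
 By the previous paragraph, the natural morphism of bicomplexes
$L^\bu(\Pi^i(U))\to\Pi^i(L^\bu(U))$ is a quasi-isomorphism for each
fixed $i\ge0$.
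 The product totalizations are the limits of the towers of their
quotients with $i\le n$, so the second arrow in
$$
 L^\bu(V)\rarrow\Tot^\Pi L^\bu(\Pi^\bu(U))\rarrow
 \Tot^\Pi\Pi^\bu(L^\bu(U))=\mathbb R\Hom_A(h_U,L^\bu)
$$
is a quasi-isomorphism.
 The first arrow is a homotopy equivalence, because the acyclic complex
$0\to V\to\Pi^0(U)\to\Pi^1(U)\to\dotsb$ in $\sV$ is contractible.
 The composition of the two arrows is~\eqref{L-lim} followed by the map
$\Hom_A(h_U,L^\bu)\to\mathbb R\Hom_A(h_U,L^\bu)$.
 Hence the latter is a quasi-isomorphism.
\end{proof}

\begin{prop} \label{b-holds}
 The pair $(\sF,\sC)$ satisfies~\textup{(8b)}.
\end{prop}

\begin{proof}
 For an $A$-module $X$ and $n\ge0$, define an $A$-module $X_n$ by
$X_n(V)=\varprojlim X(T_n\ot V)$.
 Then $\Hom_A(h_U,X_n)=\Hom_A(h_{T_n\ot U},X)$ for all systems~$U$.
 The complexes~\eqref{coresolution} for constant systems give a complex
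$\dotsb\to X_1\to X_0\to X$, functorial in~$X$.
 Suppose that $X\in\sC$.
 Then $\plim^iX(T_n\ot V)=0$ for $i>0$ and $V\in\sV$.
 By the spectral sequence of an iterated limit,
$$
 \Ext^i_A(h_U,X_n)=\plim^iX(T_n\ot U)=0
$$
for $i>0$ and every system $U$, since $T_n\ot U$ is null.
 Thus $X_n\in\sJ$.

 Let $X^\bu$ be a bounded above complex in~$\sC$.
 Denote by $Y^\bu$ the total complex of $\dotsb\to X_1^\bu\to X_0^\bu$,
and by $L^\bu$ the cone of $Y^\bu\to X^\bu$.
 The diagonals of the bicomplex are finite, so $Y^\bu\in\Com(\sJ)$ and
$L^\bu\in\Com(\sC)$.
 For a null system $U$, the complex $\Hom_A(h_U,L^\bu)$ is the complex
of morphisms from~\eqref{coresolution} to~$X^\bu$.
 It is acyclic by Lemma~\ref{easy-orthogonality}(b).
 So $Y^\bu$ and $L^\bu$ are adjusted by Lemmas~\ref{J-adjusted}
and~\ref{L-adjusted}, and therefore $X^\bu$ is adjusted.

 Now let $C^\bu$ be an acyclic complex with the terms in~$\sC$.
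 The adjusted complex $\dotsb\to C^{m-2}\to C^{m-1}\to0$, placed in
the nonpositive degrees, is a resolution of $Z^m(C^\bu)$.
 Hence $\Ext^i_A(h_U,Z^m(C^\bu))=0$ for $i>0$ and all lim-acyclic~$U$.
 That is, $Z^m(C^\bu)\in\sC$.
\end{proof}

 Propositions~\ref{a-fails} and~\ref{b-holds} prove
Theorem~\ref{independence-theorem}(b).

\begin{rem}
 Both pairs in Theorem~\ref{independence-theorem} are generated by
flat modules with at most $\aleph_\omega$ generators and relations.
 Here $\aleph_\omega$ cannot be lowered.
 Indeed, flat modules with at most $\aleph_n$ generators and relations
have projective dimension at most $n+1$ \cite[Proposition~5.3]{Jen}.
 So a hereditary pair generated by such modules is of the very flat
type, hence of the flat type~\cite[Example~8.7]{P}.
\end{rem}

\Section{Failure of Neeman's Theorem in a Grothendieck Category}

 For a complex of flat modules, Neeman's
theorem~\cite[Theorem~8.6]{Neem} identifies three properties: being
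acyclic with flat cocycles, being a directed colimit of contractible
complexes of projective modules, and being contraacyclic.
 The next theorem shows that Grothendieck's axioms and the existence of
a projective generator are not enough for such a result.

\begin{thm} \label{neeman-fails}
 There is a Grothendieck category\/ $\sK$ with a projective generator in
which some directed colimit of contractible complexes of projective
objects is not contraacyclic.
 In this category, no cotorsion pair of the flat type has a left-hand
class containing all directed colimits of projective objects.
\end{thm}

\begin{proof}
 Let $G$ be the free module of rank~$\aleph_\omega$ over the Boolean
ring~$B$.
 Put $\Gamma=\End_B(G)^{\mathrm{op}}$ and
$\Gamma_\infty=\prod_{n\ge0}\Gamma/\bigoplus_{n\ge0}\Gamma$.
 To a sequence of $B$-modules $Y=(Y_n)_{n\ge0}$, assign
the $\Gamma_\infty$-module
$$
 \Phi(Y)=\prod\nolimits_n\Hom_B(G,Y_n)\Big/
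 \bigoplus\nolimits_n\Hom_B(G,Y_n).
$$
 The functor $\Phi$ is exact.
 Let $\sK$ be the category of triples $(Y,M,\phi)$, where $Y$ is such
a sequence and $\phi\colon M\to\Phi(Y)$ is a morphism of
$\Gamma_\infty$-modules.
 Kernels and colimits in $\sK$ are computed on $Y$ and $M$ separately,
so $\sK$ is abelian with exact directed colimits.

 Put $Y_*=(Y,\Phi(Y),\id)$ and $Y_!=(Y,0,0)$.
 The functor $Y\mapsto Y_!$ is left adjoint to an exact functor, so it
preserves colimits and projectives.
 For the constant sequence $G$, we have $\Phi(G)=\Gamma_\infty$, and
there is a natural exact sequence
$$
 0\rarrow\bigoplus\nolimits_n\Hom_B(G,Y_n)\rarrow
 \Hom_\sK(G_*,(Y,M,\phi))\rarrow M\rarrow0.
$$
 Hence $G_*$ is a projective generator of~$\sK$.
 If each term of a sequence $P$ is either $G$ or~$0$, then $P_*$ is
a direct summand of $G_*$, and
\begin{equation} \label{finite-support}
 \Hom_\sK(P_*,Y_!)=\bigoplus\nolimits_n\Hom_B(P_n,Y_n).
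\end{equation}

 Choose a resolution $R^\bu\to k$ with $R^i=G$ for all $i\le0$, and let
$X^\bu$ be its cone.
 Let $f$ be the composition $R^\bu\to k\to X^\bu$; it is nonzero only in
degree~$0$.
 A homotopy between $f$ and zero has components $R^i\to X^{i-1}=R^i$,
\,$i\le0$, which form an endomorphism of $R^\bu$ lifting~$\id_k$.
 None of these components can vanish, since $\Ext^n_B(k,{-})\ne0$ for
all $n\ge0$.

 Consider the complexes of sequences $P^\bu=(R^\bu[-n])_{n\ge0}$ and
$Y^\bu=(X^\bu[-n])_{n\ge0}$.
 By Neeman's theorem for the ring $B$, the complex $X^\bu$ is a directed
colimit of contractible complexes of projectives.
 Hence so is the complex $Y_!^\bu$ in~$\sK$.
 In each degree, at most one of the morphisms $f[-n]$ is nonzero.
 By~\eqref{finite-support}, they define a morphism $P_*^\bu\to Y_!^\bu$
from a complex of projective objects.
 Suppose that it is homotopic to zero.
 By~\eqref{finite-support} again, the component $P_*^0\to Y_!^{-1}$ of
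the homotopy vanishes on $P_n^0=R^{-n}$ for all large~$n$.
 This contradicts the previous paragraph.
 So $Y_!^\bu$ is not contraacyclic.

 Finally, flat type of a cotorsion pair $(\sA,\sB)$ in $\sK$ can be
tested with the projective cotorsion pair as the auxiliary
one~\cite[Proposition~7.7]{P}.
 So it implies that all acyclic complexes in $\sA$ are contraacyclic
in~$\sK$.
 If $\sA$ contained all directed colimits of projective objects, then
$Y_!^\bu$ would be acyclic in~$\sA$, which is impossible.
\end{proof}

\end{document}
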